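\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[sort,comma]{natbib}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\tr}{tr}

\title{Equivalence of Almost Sure and Small Moment Exponential Stability under Arbitrary Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear equations with arbitrary bounded measurable coefficients, driven by Brownian motion, by stable processes, or by more general L\'evy noise. The logarithm of a solution is shown to concentrate around its mean like a sum of independent variables, with constants that depend on the coefficients only through their bound. No stationarity, irreducibility or ellipticity is assumed. It follows that, for every switching signal, almost sure exponential stability is equivalent to $p$th moment exponential stability for small $p$. We also obtain a Berger--Wang formula: the worst almost sure growth rate over all signals is the supremum over periodic signals. Among L\'evy processes with a radially regular L\'evy measure, we characterize those for which the concentration inequality holds. The equivalence fails for Poisson and variance gamma noise.
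\end{abstract}

\section{Introduction}

Models in finance, communications and biology often have coefficients that follow an external regime, together with noise that has jumps. Two notions of exponential stability are used for such models. Almost sure stability describes what is observed along one trajectory. Moment stability is what Lyapunov functions usually deliver, and it controls the probability of large excursions. For regime-switching jump diffusions, \cite{CWZZ} gave criteria for both and showed that, under their hypotheses, moment stability implies almost sure stability. They closed by asking about infinitely many regimes and about stable noise. Sufficient conditions for stable noise were recently given by \cite{ZLS}.

This paper is about the converse implication for linear systems. The converse is classical when the system is homogeneous in time. There the almost sure Lyapunov exponent $\lambda$ and the moment exponent $g(p)$ are linked by Arnold's formula $\lambda=\lim_{p\downarrow0}g(p)/p$; see \cite{Arnold,AOP,FL}. For time-dependent It\^o equations, \cite[Chapter 6]{Khas} proves the converse when the stability is uniform in the initial time. Such uniformity is lost as soon as the signal spends arbitrarily long stretches in an unstable regime. The exponents of nonautonomous linear It\^o equations are known to be nonrandom \citep{Cong}, but this says nothing about moments.

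What is needed is a law of large numbers for $\log|X(t)|$ about its mean, with exponential bounds. For independent, non-identically distributed matrices such a law was proved by \cite{GK}. They assume that no probability measure on projective space, and no finite union of proper subspaces, has a deterministic image, and they show by an example that the second assumption cannot be dropped. The later results of \cite{BDQ} and \cite{Haf} assume nondegenerate noise or projective contraction. These hypotheses exclude, for instance, triangular systems and regimes in which the noise is turned off.

We show that for differential equations driven by Brownian or stable noise no nondegeneracy is needed at all. Theorem \ref{thm-conc} states that
\[
\E\exp\bigl\{p\,(\log|X(t)|-\E\log|X(t)|)\bigr\}\le \exp\{C_0p^2(1+t)\},\qquad |p|\le p_0,
\]
where $p_0$ and $C_0$ depend only on the dimension, the noise and a bound for the coefficients. The same holds for every linear functional of the solution that is not identically zero. Under a radial regularity condition on the L\'evy measure, the inequality is equivalent to a weak scaling property of the noise.

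Two consequences follow. First, Theorem \ref{thm-equiv} gives $p\lambda\le g(p)\le p\lambda+C_0p^2$ for every switching signal. Thus Arnold's formula holds for all time-varying linear It\^o equations with bounded coefficients. For a random signal independent of the noise, with any state space, the result holds conditionally on the signal. Second, because $C_0$ does not depend on the signal, we can treat stability under arbitrary switching. Theorem \ref{thm-BW} shows that the worst almost sure exponent is attained, is the supremum over periodic signals, and depends continuously on the family of regimes. Without noise, the second assertion is the continuous-time form of the theorem of \cite{BW} on the joint spectral radius. The third is an analogue, for switched equations, of the continuity theorem of \cite{AEV} for i.i.d.\ products. The type of noise matters: the equivalence holds for normal inverse Gaussian noise and fails for variance gamma noise.

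The proof has three ingredients. An algebraic inequality shows that products of $n$ or more noise matrices are controlled by shorter products. Combined with hypercontractivity, it implies that a linear functional of the solution is comparable to its $L^r$ norm with probability bounded below. A stopping time argument then raises this probability to nearly one.

Section \ref{sec-form} formulates the problem, and Section \ref{sec-conc} proves the concentration inequality. Section \ref{sec-stab} contains the stability theorems and two examples, and Section \ref{sec-concl} some closing remarks. Two technical proofs are given in Appendix \ref{sec-app}.

We write $x'$ for the transpose, $|\cdot|$ for the Euclidean or Frobenius norm, and $\|\cdot\|$ for the operator norm. For a random variable $F$ and $p>0$, $\|F\|_p=(\E|F|^p)^{1/p}$. The matrix units are $E_{ij}$, and $\R_0^d=\R^d\setminus\{0\}$. The relation $\asymp$ means that the ratio of the two sides lies between two positive constants.

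\section{Formulation}\label{sec-form}

Let $L=(L_1,\dots,L_d)$ be a L\'evy process with Gaussian covariance $\Sigma$ and L\'evy measure $\nu$. Let $\al(\cdot)$ be a jointly measurable process, independent of $L$, with values in an arbitrary measurable space. It may be a Markov chain with countably many states, a semi-Markov process, or a deterministic signal. Consider
\begin{equation}\label{eq-sys}
\d X(t)=A(t,\al(t))X(t)\,\d t+\sum_{k=1}^dB_k(t,\al(t))X(t-)\,\d L_k(t),\qquad X(0)=x\in\R^n,
\end{equation}
where the $n\times n$ matrices $A,B_k$ are measurable and $\|A\|,\|B_k\|\le M$. Given $\al$, the coefficients are deterministic Borel functions $A(t),B_k(t)$. For such coefficients we write $B(t)[z]=\sum_kz_kB_k(t)$, and $\Phi(t,s)$ denotes the matrix solution with $\Phi(s,s)=I$.

\begin{defn}
For $x\ne0$ and $p>0$, put
\[
\lambda(x)=\limsup_{t\to\infty}\frac1t\log|X(t)|,\qquad g(p,x)=\limsup_{t\to\infty}\frac1t\log\E\bigl[|X(t)|^p\bigm|\al\bigr].
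\]
The system is \emph{almost surely exponentially stable} if there is a constant $\varrho>0$ such that $\lambda(x)\le-\varrho$ a.s.\ for each $x\neq0$. It is \emph{$p$th moment exponentially stable given $\al$} if the same holds for $g(p,x)$. For deterministic $\al$ this is ordinary $p$th moment exponential stability.
\end{defn}

Our conditions concern the noise only. They use the function of \cite{Pruitt},
\[
H(\theta)=\theta'\Sigma\theta+\int_{\R_0^d}\bigl(1\wedge(\theta'z)^2\bigr)\nu(\d z),\qquad\theta\in\R^d.
\]

\begin{assumption}\label{as-rad}
There is a $K$ such that $\nu(E)\le K\nu(uE)$ for all Borel sets $E\subset\R^d_0$ and all $u\in[\frac12,1]$.
\end{assumption}

\begin{assumption}\label{as-scal}
There are $\beta\in(0,2]$ and $K$ such that $H(\e\theta)\le K\e^\beta(1+H(\theta))$ for all $\theta\in\R^d$ and $\e\in(0,1]$.
\end{assumption}

\begin{rem}
Assumption \ref{as-rad} holds with $K=1$ for every selfdecomposable process \citep[Section 15]{Sato}, and with $K=2$ for double exponential jumps. Assumption \ref{as-scal} holds if $H$ is homogeneous. It also holds if $H(\theta)\asymp|\theta|^a$ for $|\theta|\ge1$, with $a>0$, and $L$ has a finite moment of some positive order. Hence both assumptions are satisfied by Brownian motion, by every stable process (of any index, symmetric or not), by normal inverse Gaussian processes, and by Kou's jump diffusion. They are preserved when independent processes are stacked into one vector. The variance gamma process satisfies the first assumption but not the second.
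\end{rem}

Under Assumption \ref{as-scal} we fix $r=\beta/4\le\frac12$. Since $\nu\{|z_k|>1/\e\}\le H(\e e_k)$, the process $L$ has finite moments of all orders below $\beta$. From now on, $c$ and $C$ denote positive constants that depend only on $n$, $M$ and the law of $L$. We first record some standard estimates.

\begin{lem}\label{lem-std}
Suppose Assumption \ref{as-scal} holds.
\begin{itemize}
\item[(a)] $\E\sup_{s\le u\le t}\|\Phi(u,s)\|^{2r}\le Ce^{C(t-s)}$.
\item[(b)] $\P\{\sup_{s\le u\le t}\|\Phi(u,s)-I\|>\frac12\}\le C(t-s)$.
\item[(c)] On coefficients bounded by $M$, the map $(A,B)\mapsto\Phi(t,s)$ is uniformly continuous from $L^2(s,t)$ to convergence in probability.
\item[(d)] Divide $[s,t]$ into $N$ intervals of length $\delta$. On the $j$th interval, let $A^j,B^j$ be the averages of $A,B$, let $\zeta_j$ be the increment of $L$, and put $\xi_j=\delta A^j+B^j[\zeta_j]$. Then $(I+\xi_N)\cdots(I+\xi_1)\to\Phi(t,s)$ in probability.
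\end{itemize}
\end{lem}

\begin{proof}
If the jumps larger than $\rho$ are removed, $L$ becomes square integrable, and the inequalities of Doob and Gronwall give the mean square versions of all four statements. A removed jump occurs with probability at most $(t-s)\nu\{|z|>\rho\}$. Taking $\rho=1$ gives (b), and letting $\rho\to\infty$ gives (c) and (d). For (a), condition on the jumps larger than one, bound the factor due to a jump $z$ by $1+C|z|$, and use $\int_{|z|>1}|z|^{2r}\nu(\d z)<\infty$.
\end{proof}

\section{Concentration of Solutions: General Results}\label{sec-conc}

In this section the coefficients are deterministic.

\begin{thm}\label{thm-conc}
Suppose Assumption \ref{as-rad} holds. The following are equivalent.
\begin{itemize}
\item[(i)] Assumption \ref{as-scal} holds.
\item[(ii)] For all $n$ and $M$ there are $p_0\in(0,1]$ and $C_0$ with the following property. For all Borel coefficients bounded by $M$, all $0\le s\le t$ and all $n\times n$ matrices $\Lambda,\Gamma$, either $\Lambda\Phi(t,s)\Gamma=0$ a.s., or $Z=\log|\Lambda\Phi(t,s)\Gamma|$ is integrable and
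\begin{equation}\label{eq-conc}
\E\,e^{p(Z-\E Z)}\le e^{C_0p^2(1+t-s)}\qquad\text{for }|p|\le p_0.
\end{equation}
\end{itemize}
\end{thm}

The implication (ii)$\Rightarrow$(i) is proved in Appendix \ref{sec-app}. For the rest of this section both assumptions are in force.

\subsection{Two Inequalities}

For matrices $D_1,\dots,D_N$ and $S\subset\{1,\dots,N\}$, let $D_S$ be the product of the $D_j$ with $j\in S$, larger indices on the left, and let $D_\emptyset=I$. The first lemma is a quantitative form of the low-support rank concentration of \cite{AGKS}. Its proof uses the orthogonalization of \cite{Arnoldi}.

\begin{lem}\label{lem-alg}
For all $n\times n$ matrices $D_1,\dots,D_N$, all $\ell,y\in\R^n$ and all $R\ge1$,
\[
\sum_SR^{2|S|}(\ell'D_Sy)^2\le R^{2n}\exp\Bigl(9^nR^2\sum_j\|D_j\|^2\Bigr)\sum_S(\ell'D_Sy)^2.
\]
\end{lem}

\begin{proof}
Suppose first that $N=n$ and $\|D_j\|\le1$. Put $y_0=y$ and
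\[
y_j=D_jy_{j-1}-\sum_{i<j}c_{ij}y_i,\qquad 1\le j\le n,
\]
where the sum is the orthogonal projection of $D_jy_{j-1}$ onto the span of $y_0,\dots,y_{j-1}$, and $c_{ij}=0$ if $y_i=0$. The $y_j$ are orthogonal and $|y_j|\le|y_{j-1}|$. Therefore $y_n=0$, and $|c_{ij}|\le|y_{j-1}|/|y_i|\le1$ whenever $y_i\ne0$. By induction, $y_j$ is a combination of the vectors $D_Sy$, $S\subset\{1,\dots,j\}$, in which the full set has coefficient one and the absolute values of the coefficients sum to at most $3^j$. Hence
\begin{equation}\label{eq-arn}
|\ell'D_n\cdots D_1y|\le3^n\max_{T\subsetneq\{1,\dots,n\}}|\ell'D_Ty|\qquad\text{for all }\ell\in\R^n.
\end{equation}

In general, discard the zero matrices and apply \eqref{eq-arn} to the matrices $D_j/\|D_j\|$ indexed by the $n$ smallest elements of $S$, absorbing the other factors into $\ell$. Repeat until fewer than $n$ elements remain. For each $S$ this gives $T\subset S$ with $|T|<n$ and
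\[
|\ell'D_Sy|\le|\ell'D_Ty|\prod_{j\in S\setminus T}3^n\|D_j\|.
\]
Square, multiply by $R^{2|S|}$, and sum over all pairs $T\subset S$ with $|T|<n$. The result is at most $R^{2n}\prod_j(1+9^nR^2\|D_j\|^2)\sum_T(\ell'D_Ty)^2$.
\end{proof}

The second lemma is a hypercontractive inequality for one increment of $L$, in the spirit of \cite{KS}. Its proof is in Appendix \ref{sec-app}.

\begin{lem}\label{lem-hyp}
There are $\delta_0>0$, $R\ge\sqrt3$ and $C$, depending only on the law of $L$, with the following property. Let $\delta\le\delta_0$, let $V$ be the image of $L(\delta)$ under an affine map into a Euclidean space, and let $\hat V$ be an independent copy of $V$. Put $q_\rho=\frac12(|V+\hat V|^2+\rho^2|V-\hat V|^2)^{1/2}$. Then
\[
\|q_1\|_r\le e^{C\delta}\|q_R\|_{r/2}.
\]
\end{lem}

\subsection{Linear Functionals over a Short Interval}

\begin{prop}\label{prop-PZ}
There are $h,c_0\in(0,1)$, depending only on $n$, $M$ and the law of $L$, such that for $0\le t-s\le h$ and $\ell,y\in\R^n$ the variable $F=\ell'\Phi(t,s)y$ satisfies
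\[
\P\{|F|\ge c_0\|F\|_r\}\ge c_0.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem-std}(d), Fatou's lemma and the portmanteau theorem, it suffices to prove the bound for $F_N=\ell'(I+\xi_N)\cdots(I+\xi_1)y$ with $N$ large. Define $\hat\xi_j$ from an independent copy $\hat L$ of $L$, and put
\[
G_j=I+\tfrac12(\xi_j+\hat\xi_j),\qquad D_j=\tfrac12(\xi_j-\hat\xi_j).
\]
For $S\subset\{1,\dots,N\}$ let $a_S=\ell'K_N\cdots K_1y$, where $K_j=D_j$ for $j\in S$ and $K_j=G_j$ otherwise. Let $Q_\rho^2=\sum_S\rho^{2|S|}a_S^2$. If $\epsilon_j$ are independent symmetric signs, then $F_N$ has the same law as
\[
F^*=\ell'(G_N+\epsilon_ND_N)\cdots(G_1+\epsilon_1D_1)y=\sum_Sa_S\prod_{j\in S}\epsilon_j.
\]
Averaging over the signs and using the inequality of \cite{Bonami}, we get
\begin{equation}\label{eq-bon}
\E_\epsilon(F^*)^2=Q_1^2,\qquad\E_\epsilon(F^*)^4\le Q_{\sqrt3}^4\le Q_R^4.
\end{equation}
In particular $\|F_N\|_r\le\|Q_1\|_r$, and the right-hand side is finite because $r<\beta$.

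\emph{Step 1: comparison of norms.} Put
\[
Z_j=\Bigl(\sum_SR^{2|S\cap\{1,\dots,j\}|}a_S^2\Bigr)^{r/4},\qquad 0\le j\le N.
\]
Let $\E_j$ denote integration over the pair $(\zeta_j,\hat\zeta_j)$. With the other pairs fixed, $Z_{j-1}=q_1^{r/2}$ and $Z_j=q_R^{r/2}$ for a vector $V$ that is linear in $I+\xi_j$, hence affine in $\zeta_j$. By Lemma \ref{lem-hyp}, $(\E_jZ_{j-1}^2)^{1/2}\le e^{C\delta}\E_jZ_j$. Minkowski's integral inequality then gives
\[
\|\E_1\cdots\E_{j-1}Z_{j-1}\|_2\le e^{C\delta}\|\E_1\cdots\E_jZ_j\|_2.
\]
Iterating, and using $N\delta\le1$, we obtain
\begin{equation}\label{eq-step1}
\|Z_0\|_2\le C\,\E Z_N,\qquad\text{where } Z_0=Q_1^{r/2}\text{ and }Z_N=Q_R^{r/2}.
\end{equation}

\emph{Step 2: a pathwise bound in the other direction.} Put $i_0=0$, and let $i_{k+1}$ be the first $j>i_k$ at which
\[
\|G_j\cdots G_{i_k+1}-I\|>\tfrac12\quad\text{or}\quad\sum_{i_k<i\le j}\|D_i\|^2>1.
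\]
Let $J$ be the number of indices $i_1,i_2,\dots\le N$. After the jumps larger than one are removed, the increments of $L$ and $\hat L$ have mean $O(\delta)$ and second moment $O(\delta)$. As in Lemma \ref{lem-std}(b), it follows that, given the past, each further index occurs with probability at most $Ch$. Thus $\P\{J\ge k\}\le(Ch)^k$.

Removing $i_1,\dots,i_J$ from $\{1,\dots,N\}$ leaves at most $J+1$ intervals. On the interval that follows $i_k$, put $P_j=G_j\cdots G_{i_k+1}$, $P_{i_k}=I$ and $\tilde D_j=P_j^{-1}D_jP_{j-1}$. Then $\|\tilde D_j\|\le3\|D_j\|$, so $\sum\|\tilde D_j\|^2\le9$ on this interval. Fix the part of $S$ outside the interval, and let $T$ be the part inside. Then $a_S=\tilde\ell'\tilde D_T\tilde y$ for vectors $\tilde\ell,\tilde y$ that do not depend on $T$. By Lemma \ref{lem-alg}, the weight $R$ in $Q_R^2$ can be replaced by $1$ on this interval at the cost of a factor $R^{2n}\exp(9^{n+1}R^2)$. At each index $i_k$ the cost is at most $R^2$. Hence
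\begin{equation}\label{eq-step2}
Q_R\le\Theta^{J+1}Q_1,
\end{equation}
where $\Theta\ge1$ depends only on $n$ and $R$. Now fix $h$ so small that $Ch\Theta^4\le\frac12$. Then $\E\Theta^{4(J+1)}\le C$.

\emph{Step 3: conclusion.} We may assume $\|Z_0\|_2>0$. Let $\Omega_\eta=\{Z_0\ge\eta\|Z_0\|_2\}$. By \eqref{eq-step1}, \eqref{eq-step2} and H\"older's inequality,
\[
\|Z_0\|_2\le C\,\E[\Theta^{J+1}Z_0]\le C\|Z_0\|_2\bigl(\eta+\P(\Omega_\eta)^{1/4}\bigr).
\]
So $\P(\Omega_\eta)\ge c$ for a small constant $\eta$. Choose a constant $J_0$ with $\P\{J>J_0\}\le c/2$. On $\Omega_\eta\cap\{J\le J_0\}$ we have $Q_1\ge\eta^{2/r}\|F_N\|_r$. On the same event, \eqref{eq-bon}, \eqref{eq-step2} and the Paley--Zygmund inequality give $\P_\epsilon\{|F^*|\ge Q_1/2\}\ge\frac9{16}\Theta^{-4(J_0+1)}$. The assertion follows.
\end{proof}

Proposition \ref{prop-PZ} applies afresh at every stopping time. This is what allows us to turn it into a small ball estimate.

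\begin{prop}\label{prop-neg}
There are $\gamma\in(0,r]$ and $C$ such that, if $0\le T-s\le h$ and $F=\ell'\Phi(T,s)y$ has $\|F\|_r=1$, then $\E|F|^{-\gamma}\le C$.
\end{prop}

\begin{proof}
For $s\le t\le T$ and $v\in\R^n$ put $\varphi_t(v)=\|\ell'\Phi(T,t)v\|_r$. The function $\varphi_t$ is absolutely homogeneous and $\varphi_t^r$ is subadditive. By Lemma \ref{lem-std}(a) and (c), $\varphi$ is continuous in $(t,v)$. Let $Y(t)=\Phi(t,s)y$ and $U(t)=\varphi_t(Y(t))$. Then $U^r$ is a c\`adl\`ag martingale with $U(s)=1$ and $U(T)=|F|$. Put $a=c_0(c_0/2)^{1/r}$ and
\[
\sigma=\inf\{t\in[s,T]:U(t)\le a\},\qquad \inf\emptyset=\infty.
\]
Optional stopping gives $\P\{\sigma\le T,\,|F|\ge c_0\}\le(a/c_0)^r=c_0/2$. By Proposition \ref{prop-PZ},
\begin{equation}\label{eq-stop}
\P\{\sigma\le T\}\le1-c_0/2.
\end{equation}

Next we bound the undershoot at $\sigma$. Let $0<\e\le2^{-1/r}a$, and let $(t,v)$ satisfy $a\le\varphi_t(v)\le\e^{-1/2}$. Define
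\[
E_b(t,v)=\{z\in\R^d_0:\varphi_t(v+B(t)[z]v)\le b\}.
\]
If $z\in E_\e$ and $0\le u\le4^{-1/r}a\e^{1/2}$, then
\[
\varphi_t\bigl(v+(1-u)B(t)[z]v\bigr)^r\le\varphi_t(v+B(t)[z]v)^r+u^r\varphi_t(v)^r\le\e^r+\tfrac14a^r\le a^r.
\]
So $(1-u)E_\e\subset E_a$. If $(1-u_1)z_1=(1-u_2)z_2$ with $z_1,z_2\in E_\e$, then
\[
(u_2-u_1)v=(1-u_1)(v+B(t)[z_1]v)-(1-u_2)(v+B(t)[z_2]v),
\]
and hence $|u_1-u_2|^ra^r\le2\e^r$. Values of $u$ spaced by $3^{1/r}\e/a$ therefore give at least $c\e^{-1/2}$ disjoint dilates of $E_\e$ inside $E_a$. Assumption \ref{as-rad} yields
\[
\nu(E_\e(t,v))\le C\e^{1/2}\nu(E_a(t,v)).
\]
If $\sigma\le T$ and $U(\sigma)\le\e$, then $U(\sigma-)\ge a$ and $L$ has a jump at $\sigma$ that lies in $E_\e(\sigma,Y(\sigma-))$. Doob's inequality gives $\P\{\sup U>\e^{-1/2}\}\le\e^{r/2}$. By the compensation formula,
\[
\P\{\sigma\le T,\,U(\sigma)\le\e\}\le\e^{r/2}+C\e^{1/2}\,\E\int_s^{\sigma\wedge T}\nu\bigl(E_a(t,Y(t-))\bigr)\d t.
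\]
The last expectation is the mean number of jumps in $(s,\sigma\wedge T]$ that put $U$ in $[0,a]$, so it is at most one. Thus $\P\{\sigma\le T,\,U(\sigma)\le\e\}\le C\e^{r/2}$, and after enlarging $C$ this holds for all $\e\le1$. Together with \eqref{eq-stop}, it gives
\begin{equation}\label{eq-contr}
\E[U(\sigma)^{-\gamma};\sigma\le T]\le1-\frac{c_0}2+C\int_1^\infty x^{-r/(2\gamma)}\d x\le1-\frac{c_0}4
\end{equation}
for a small constant $\gamma$.

Finally let $\tau_0=s$, and let $\tau_{k+1}$ be the first $t\in[\tau_k,T]$ with $U(t)\le aU(\tau_k)$. The bound \eqref{eq-contr} is uniform in the starting time and the starting vector. By the strong Markov property, $\E[U(\tau_k)^{-\gamma};\tau_k\le T]\le(1-c_0/4)^k$. In particular, a.s.\ only finitely many $\tau_k$ are finite. On $\{\tau_k\le T<\tau_{k+1}\}$ we have $|F|\ge aU(\tau_k)$. Hence $\E|F|^{-\gamma}\le a^{-\gamma}\sum_k(1-c_0/4)^k$.
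\end{proof}

\subsection{Intervals of Arbitrary Length}

\begin{proof}[Proof of Theorem \ref{thm-conc}, (i)$\Rightarrow$(ii)]
Let $F=\Lambda\Phi(t,s)\Gamma$. Suppose first that $t-s\le h$ and that $F$ is not a.s.\ zero. Some entry of $F$ has $L^r$ norm at least $n^{-2/r}\|F\|_r$. Applying Proposition \ref{prop-neg} to this entry, we get
\begin{equation}\label{eq-two}
\E\exp\bigl\{\gamma\bigl|\log|F|-\log\|F\|_r\bigr|\bigr\}\le C.
\end{equation}
Thus $F\ne0$ a.s., and $Z=\log|F|$ satisfies $\E e^{\gamma|Z-\E Z|}\le C$. By Taylor's formula,
\begin{equation}\label{eq-block}
\E e^{p(Z-\E Z)}\le e^{Cp^2}\qquad\text{for }|p|\le p_0:=\gamma/2.
\end{equation}

In general, write $\Phi(t,s)=\Phi_k\cdots\Phi_1$, where the independent factors correspond to intervals of length at most $h$ and $k\le1+(t-s)/h$. Given all factors except $\Phi_j$, the matrix $F$ has the form $\tilde\Lambda\Phi_j\tilde\Gamma$. It is therefore either conditionally a.s.\ zero or conditionally a.s.\ nonzero. So replacing $\Phi_j$ by an independent copy a.s.\ does not change the indicator of $\{F=0\}$. Replacing the factors one at a time, we see that this indicator equals an independent copy of itself, and so it is constant.

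If $F\ne0$ a.s., each replacement changes $Z$ by an integrable amount, by \eqref{eq-two}. Hence $Z$ is integrable. Let $\E_j$ denote integration over $\Phi_j$. The martingale differences of $Z$ are $d_j=\E[Z-\E_jZ\mid\Phi_1,\dots,\Phi_j]$. By Jensen's inequality and \eqref{eq-block},
\[
\E[e^{pd_j}\mid\Phi_1,\dots,\Phi_{j-1}]\le\E\bigl[\E_je^{p(Z-\E_jZ)}\bigm|\Phi_1,\dots,\Phi_{j-1}\bigr]\le e^{Cp^2}.
\]
Multiplying over $j$ proves \eqref{eq-conc}.
\end{proof}

\begin{rem}
If $L$ is a standard Brownian motion, a deterministic time change removes the boundedness assumption. Then \eqref{eq-conc} holds with $t-s$ replaced by $\int_s^t(\|A\|+\sum_k\|B_k\|^2)\d u$, and with $p_0,C_0$ depending only on $n$ and $d$. In this case the exterior powers of $\Phi$ solve equations of the same type, so the logarithm of each singular value of $\Phi$ concentrates as well.
\end{rem}

\section{Stability of Linear Systems under Arbitrary Switching}\label{sec-stab}

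The constants $p_0\le r$ and $C_0$ below are those of Theorem \ref{thm-conc}.

\subsection{Almost Sure and Moment Exponential Stability}

\begin{thm}\label{thm-equiv}
Suppose Assumptions \ref{as-rad} and \ref{as-scal} hold. Let $X$ solve \eqref{eq-sys} with $x\ne0$, and put $m(t)=\E[\log|X(t)|\mid\al]$. Then a.s.\ $X$ never vanishes, and
\begin{itemize}
\item[(a)] $\log|X(t)|=m(t)+O(\sqrt{t\log t})$ a.s.\ as $t\to\infty$;
\item[(b)] for $0<p\le p_0$,
\begin{equation}\label{eq-arnold}
p\lambda(x)\le g(p,x)\le p\lambda(x)+C_0p^2\quad\text{a.s.}
\end{equation}
\end{itemize}
In particular, \eqref{eq-sys} is almost surely exponentially stable if and only if, for some $p>0$, it is $p$th moment exponentially stable given $\al$. If the almost sure decay rate is at least $\varrho$, every $p\le p_0$ with $p<\varrho/C_0$ will do.
\end{thm}

\begin{proof}
By conditioning we may take the coefficients deterministic. Decrease $h$ so that the probability in Lemma \ref{lem-std}(b) is at most $\frac12$ when $t-s\le h$. Let $|y|=1$ and $t-s\le h$. Then $c\le\|\Phi(t,s)y\|_r\le C$, and \eqref{eq-two} gives
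\begin{equation}\label{eq-inc}
\E\exp\{\gamma|\log|\Phi(t,s)y||\}\le C.
\end{equation}
If $|\Phi(u,s)y|\le\e$ at some $u\in[s,t]$, then with conditional probability at least $\frac12$ we have $|\Phi(t,s)y|\le2\e$. Hence
\[
\P\Bigl\{\inf_{s\le u\le t}|\Phi(u,s)y|<\e\Bigr\}\le C\e^\gamma.
\]
It follows that $X$ never vanishes. With Lemma \ref{lem-std}(a) and the Borel--Cantelli lemma, it also follows that the oscillation of $\log|X|$ on $[kh,(k+1)h]$ is a.s.\ $O(\log k)$. By \eqref{eq-inc}, the oscillation of $m$ on this interval is at most $C$; in particular $m(t)=O(t)$.

Apply \eqref{eq-conc} with $p=\pm\sqrt{(\log k)/k}$. For large $k$,
\[
\P\bigl\{|\log|X(kh)|-m(kh)|>b\sqrt{k\log k}\bigr\}\le2k^{C-b}.
\]
Taking $b$ large proves (a), and therefore $\lambda(x)=\limsup m(t)/t$. Jensen's inequality and \eqref{eq-conc} give
\[
pm(t)\le\log\E|X(t)|^p\le pm(t)+C_0p^2(1+t),
\]
which proves (b). The last assertions follow, since $g(p,x)/p$ is nondecreasing in $p$.
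\end{proof}

\subsection{The Worst Switching Signal}

Let $\cS$ be a nonempty set of regimes $(A,B_1,\dots,B_d)$ bounded by $M$. A \emph{signal} is a deterministic Borel map $w:[0,\infty)\to\cS$, and $\Phi_w$ is the corresponding matrix solution. By Theorem \ref{thm-equiv}, $\lambda_w=\limsup t^{-1}\log\|\Phi_w(t,0)\|$ is finite and nonrandom. Put
\[
\hat\lambda=\sup_w\lambda_w,\qquad S_p(T)=\sup_w\E\|\Phi_w(T,0)\|^p,\qquad\hat g(p)=\lim_{T\to\infty}\frac1T\log S_p(T).
\]
For $0<p\le p_0$ the function $S_p$ is locally bounded and submultiplicative. So the limit exists and equals the infimum over $T$.

\begin{thm}\label{thm-BW}
Suppose Assumptions \ref{as-rad} and \ref{as-scal} hold.
\begin{itemize}
\item[(a)] $\hat\lambda=\sup\{\lambda_w:w\text{ is periodic and piecewise constant}\}$.
\item[(b)] $p\hat\lambda\le\hat g(p)\le p\hat\lambda+C_0p^2$ for $0<p\le p_0$.
\item[(c)] $\hat\lambda$ is a continuous function of $\cS$ for the Hausdorff distance.
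\item[(d)] Some signal $w$ has $\lambda_w=\hat\lambda$.
\end{itemize}
Consequently, the following are equivalent:
\begin{itemize}
\item[(i)] each signal gives an almost surely exponentially stable system;
\item[(ii)] the periodic piecewise constant signals have a common positive almost sure decay rate;
\item[(iii)] there are $p,\varrho,C_1>0$ such that $\E|X(t)|^p\le C_1e^{-\varrho t}|x|^p$ for all $t$, all $x$, and all $\cS$-valued switching processes independent of $L$.
\end{itemize}
\end{thm}

We first prove the moment version of (a) and then let $p\downarrow0$, which Theorem \ref{thm-equiv} allows us to do uniformly in the period. The use of traces follows \cite{CZ}, and inequality \eqref{eq-bochi} below is modelled on those of \cite{Bochi} and \cite{Morris}.

\begin{proof}
Fix $p\in(0,p_0]$. Let $g_w=\limsup t^{-1}\log\E\|\Phi_w(t,0)\|^p$, and let $g_*\le\hat g(p)$ be the supremum of $g_w$ over periodic piecewise constant signals. By Lemma \ref{lem-std}(a) and (c), piecewise constant signals suffice in the definition of $S_p(T)$, and $S_p(T)$ is continuous in $\cS$.

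We claim that every piecewise constant $w$ satisfies
\begin{equation}\label{eq-trace}
\E|\tr\Phi_w(T,0)|^p\le ne^{Tg_*}.
\end{equation}
Extend $w|_{[0,T)}$ periodically and take $\rho>e^{Tg_*}$. The function
\[
\psi(y)=\sum_{k\ge0}\rho^{-k}\E|\Phi_w(kT,0)y|^p
\]
is finite, continuous and $p$-homogeneous. It satisfies $\psi(y)\ge|y|^p$ and $\E\psi(\Phi_w(T,0)y)\le\rho\psi(y)$. Choose $f_1,\dots,f_n$ in the compact set $\{\psi\le1\}$ to maximize $|\det(f_1,\dots,f_n)|$. By Cramer's rule, the coordinates of any $y$ in this basis are bounded by $\psi(y)^{1/p}$. Since $p\le1$,
\[
\E|\tr\Phi_w(T,0)|^p\le\sum_i\E\psi(\Phi_w(T,0)f_i)\le n\rho,
\]
and \eqref{eq-trace} follows.

Let $N=2^n-1$. The Nagata--Higman theorem \citep{Higman} states that, in characteristic zero, the identity $x^n=0$ implies $x_1\cdots x_N=0$. Combined with the polarized Cayley--Hamilton identity, as in \cite{Procesi}, it gives an identity for $n\times n$ matrices,
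\[
\Phi_N\cdots\Phi_1=\sum c\,\tr(W_1)\cdots\tr(W_k)\,W_0,
\]
with finitely many terms and coefficients depending only on $n$. In each term $k\ge1$, the words $W_1,\dots,W_k$ are nonempty, and each $\Phi_j$ occurs exactly once in $W_0,\dots,W_k$.

Apply this identity to $\Phi_j=\Phi_w(jT,(j-1)T)$. The words in one term are independent. A word of length $j$ has the law of $\Phi_{\tilde w}(jT,0)$ for a rearranged signal $\tilde w$. Bound the first trace by \eqref{eq-trace}, using $e^{jTg_*}\le e^{Tg_*}S_p(T)^{j-1}$, and bound the other factors by their norms. This gives
\begin{equation}\label{eq-bochi}
S_p(NT)\le C_ne^{Tg_*}S_p(T)^{N-1},
\end{equation}
where $C_n$ depends only on $n$. Letting $T\to\infty$ yields $\hat g(p)=g_*$.

Let $\lambda_*$ be the supremum in (a). Applying \eqref{eq-arnold} to the coordinate vectors, we obtain
\[
p\lambda_*\le p\hat\lambda\le\hat g(p)=g_*\le p\lambda_*+C_0p^2.
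\]
Dividing by $p$ and letting $p\downarrow0$ proves (a), and (b) follows. By \eqref{eq-bochi},
\[
\frac1T\log\frac{S_p(NT)}{C_nS_p(T)^{N-1}}\le\hat g(p)\le\frac1T\log S_p(T).
\]
Both bounds are continuous in $\cS$ and tend to $\hat g(p)$ as $T\to\infty$. So $\hat g(p)$ is both lower and upper semicontinuous in $\cS$. By (b), $\hat\lambda$ is a locally uniform limit of the functions $\hat g(p)/p$, which proves (c).

For (d), note that $\Phi_w(t,0)$ is a.s.\ invertible. Indeed, for each $t$ the set $E=\{z:\det(I+B(t)[z])=0\}$ is bounded away from the origin and meets each line through the origin in at most $n$ points. The dilates $uE$, $\frac12\le u\le1$, thus lie in a set of finite $\nu$-measure and cover each point at most $n$ times. Assumption \ref{as-rad} forces $\nu(E)=0$, so no jump is singular.

Choose signals $w_k$ with $\lambda_{w_k}>\hat\lambda-1/k$, and let $w$ follow $w_k(\cdot-t_k)$ on $[t_k,t_{k+1})$, where $t_1=0$. We have
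\[
\|\Phi_w(t_{k+1},0)\|\ge\|\Phi_w(t_{k+1},t_k)\|\big/\|\Phi_w(t_k,0)^{-1}\|.
\]
By Theorem \ref{thm-equiv}(a), we can choose a deterministic $t_{k+1}\ge t_k+1$ such that $\log\|\Phi_w(t_{k+1},0)\|\ge(\hat\lambda-2/k)t_{k+1}$ with probability at least $1-2^{-k}$. Then $\lambda_w=\hat\lambda$.

Finally, (i), (ii) and (iii) are each equivalent to $\hat\lambda<0$, by (d), (a) and (b) respectively.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex-VG}
Let $d=1$ and $\nu\ne0$. Suppose that $L$ is the sum of its jumps and that $\int_{|z|\le1}|z|^\e\nu(\d z)<\infty$ for every $\e>0$. This covers compound Poisson and variance gamma processes. We construct a deterministic signal with four planar regimes such that
\[
\lambda(x)=-\tfrac12\ \text{ for all }x\ne0,\qquad g(p,e_1)\ge p/2\ \text{ for all }p>0.
\]

Put $k_j=\int(1\wedge e^{3j}|z|)\nu(\d z)=e^{o(j)}$ and $h_j=j^{-2}/(1+k_j)$. The signal runs through cycles $j=j_0,j_0+1,\dots$, where $j_0$ is large and odd. For odd $j$, the cycle uses $(A,B)=(\mathrm{diag}(1,-1),0)$ for time $j$, then $(0,E_{21})$ for time $h_j$, and then $(\mathrm{diag}(-1,1),0)$ for time $j$. For even $j$ the two coordinates are exchanged. Finally, subtract $\frac12I$ from every $A$. Apart from the factor $e^{-t/2}$, cycle $j$ acts by $I+e^{2j}\zeta_jE_{21}$ or $I+e^{2j}\zeta_jE_{12}$, where $\zeta_j$ is an increment of $L$ over time $h_j$. The cycle ends at a time $t_j=j^2+O(j)$.

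We have $\P\{\sup_{t\le h_j}|L(t)|>e^{-3j}\}\le h_jk_j\le j^{-2}$. Hence the product of the cycle matrices converges a.s.\ to an invertible matrix. Within cycle $j$ the distortion is $e^{O(j)}=e^{o(t_j)}$. Therefore $\lambda(x)=-\frac12$.

On the other hand, a single jump shows that $\P\{|\zeta_j|\ge c\}\ge ch_j$ for some $c>0$. The event that $|\zeta_i|\ge c$ for all $j_0\le i\le j$ therefore has probability $e^{-o(t_j)}$. On this event, starting from $e_1$, cycle $i$ makes the coordinate that it changes the larger one, and multiplies the maximum norm by at least $ce^{2i}/2$. Thus $|X(t_j)|\ge e^{t_j/2-o(t_j)}$ there, and $g(p,e_1)\ge p/2$. In particular, Assumption \ref{as-scal} cannot be omitted from Theorem \ref{thm-equiv}.
\end{example}

\begin{example}
The conditioning on $\al$ in Theorem \ref{thm-equiv} cannot be removed. Let $\al$ be the Markov chain on $\{0,1,2,\dots\}$ that jumps from $i$ to $i+1$ at rate $1$, and from $i\ge1$ to $0$ at rate $2/i$. It is positive recurrent. Started at $1$, it avoids $0$ up to time $t$ with probability $e^{-O(\log t)}$. Take $n=1$, $B=0$, $A(0)=-b$ and $A(i)=1$ for $i\ge1$. For large $b$ the ergodic theorem gives almost sure exponential stability, while $\E|X(t)|^p\ge e^{pt-O(\log t)}|x|^p$ for every $p>0$.
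\end{example}

\section{Conclusions and Further Remarks}\label{sec-concl}

For linear systems driven by Brownian, stable or similar noise, the logarithm of the solution stays close to its mean, whatever the time dependence and however degenerate the noise coefficients. Any gap between almost sure and small moment stability is therefore caused by the randomness of the switching. For deterministic signals the gap disappears, and stability under all signals is determined by the periodic ones.

The results require the switching to be independent of the noise, so state-dependent switching and nonlinear systems are not covered. Under Assumption \ref{as-rad}, Assumption \ref{as-scal} is exactly what the concentration inequality needs. For the weaker conclusion \eqref{eq-arnold} we have not found the exact condition: there are L\'evy processes covered neither by Theorem \ref{thm-equiv} nor by Example \ref{ex-VG}. It would also be useful to know how the best constant $C_0$ grows with the dimension.

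\appendix
\section{Technical Proofs}\label{sec-app}

Both proofs use the following estimate, in which $\zeta,\hat\zeta$ are independent copies of $L(\delta)$ and the constants are absolute:
\begin{equation}\label{eq-pruitt}
\E\bigl[1\wedge(\theta'(\zeta-\hat\zeta))^2\bigr]\asymp1\wedge\delta H(\theta).
\end{equation}
To see this, write the characteristic function of $\theta'(\zeta-\hat\zeta)$ as $e^{-\delta\chi(u)}$, where
\[
\chi(u)=u^2\theta'\Sigma\theta+2\int(1-\cos(u\theta'z))\nu(\d z).
\]
Since $1\wedge x^2\asymp\int_0^1(1-\cos ux)\d u$, the left-hand side of \eqref{eq-pruitt} is comparable to $\int_0^1(1-e^{-\delta\chi(u)})\d u$, and $\int_0^1\chi(u)\d u\asymp H(\theta)$. Also $\chi\le4H(\theta)$ on $[0,1]$. The concavity of $x\mapsto1-e^{-x}$ now gives \eqref{eq-pruitt}.

\begin{proof}[Proof of Lemma \ref{lem-hyp}]
Write $V=v_0+\sum_{i}(\theta_i'\zeta)e_i$ with at most $d$ orthonormal vectors $e_i$. Let $v$ be obtained by replacing each $\theta_i'\zeta$ by a median. Put
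\[
\Delta=|V-\hat V|,\qquad W=|V-v|\vee|\hat V-v|,\qquad f(u)=\delta\sum_iH(u\theta_i).
\]
By \eqref{eq-pruitt} and the weak symmetrization inequality for each coordinate,
\begin{equation}\label{eq-A1}
\E[1\wedge u^2\Delta^2]\ge c\,(1\wedge f(u)),\qquad\E[1\wedge u^2W^2]\le Cf(u).
\end{equation}
Assumption \ref{as-scal} gives
\begin{equation}\label{eq-A2}
f(\e u)\le K\e^\beta(f(u)+d\delta)\qquad\text{for }\e\le1.
\end{equation}
Hence $\P\{W>x\}\le Cx^{-\beta}(f(1)+\delta)$ for $x\ge1$, and
\begin{equation}\label{eq-A3}
\E[W^2\wedge W^r]\le C(f(1)+\delta).
\end{equation}
The function $f$ is continuous and nondecreasing, with $f(0)=0$. If it is bounded, Assumption \ref{as-scal} forces $H(u\theta_i)=0$ for all $u$ and $i$; then $V$ is constant and there is nothing to prove. So suppose that $f$ is unbounded.

We have $q_1^2=\frac12(|V|^2+|\hat V|^2)$ and $q_R^2=q_1^2+\kappa^2\Delta^2$, where $\kappa^2=(R^2-1)/4$. With $Z=q_1^{r/2}$, we must show that $\|Z\|_2\le e^{C\delta}\E q_R^{r/2}$. This inequality is unchanged when $V$ is multiplied by a positive number. We shall choose a small $\eta$, then a large $\kappa$, and take $\delta_0=\eta$. The constants $c,C$ below do not depend on $\eta$ or $\kappa$.

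{\bf Case 1: $v\ne0$ and $f(1/|v|)\le\eta$.} Rescale so that $|v|=1$, and put $\mu=f(1)\le\eta$. Then $|q_1-1|\le W$, so $|Z-1|\le W\wedge W^{r/2}$. By \eqref{eq-A3}, $\E(Z-1)^2\le C(\mu+\delta)$. For small $\eta$ it follows that $\E Z\ge\frac12$ and
\[
\|Z\|_2\le\E Z+\mathrm{Var}\,Z\le\E Z+C(\mu+\delta).
\]
On $\{W\le1\}$ we have $q_1\le2$, and hence $q_R^{r/2}-Z\ge c\,(1\wedge\kappa^2\Delta^2)$. By \eqref{eq-A1},
\[
\E q_R^{r/2}\ge\E Z+c\,(1\wedge f(\kappa))-C\mu.
\]
If $\kappa\ge1$ and $\kappa^\beta\ge K/\eta$, then \eqref{eq-A2} gives $1\wedge f(\kappa)\ge\mu/\eta-d\delta$. Fix $\eta$ so small that $c\mu/\eta$ absorbs both terms $C\mu$. Then
\[
\|Z\|_2\le\E q_R^{r/2}+C\delta\le(1+2C\delta)\,\E q_R^{r/2}.
\]

{\bf Case 2: $v=0$ or $f(1/|v|)>\eta$.} Rescale so that $f(1)=\eta$. Then $|v|<1$, so $q_1\le1+W$, and \eqref{eq-A3} gives $\|Z\|_2\le C$. By \eqref{eq-A1},
\[
\E q_R^{r/2}\ge\kappa^{r/2}\,\E[1\wedge\Delta^2]\ge c\,\eta\,\kappa^{r/2}.
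\]
This exceeds $C$ when $\kappa$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conc}, (ii)$\Rightarrow$(i)]
Let $H(\theta)>0$; otherwise $H(\e\theta)=0$ and there is nothing to prove. Put $\delta=\eta/(1+H(\theta))$ for a small absolute constant $\eta$. Take $n=2$, $M=1$ and $A=0$. Let $B_k=(\theta_k/|\theta|)E_{21}$ on $[0,\delta]$, and let $B_k$ have the opposite sign on $(\delta,2\delta]$. With $\Lambda=|\theta|E_{22}$ and $\Gamma=E_{11}$, we have $|\Lambda\Phi(2\delta,0)\Gamma|=|\xi|$, where $\xi$ has the law of $\theta'(\zeta-\hat\zeta)$. By \eqref{eq-pruitt}, $\xi$ is not a.s.\ zero and $\P\{|\xi|\le1\}\ge\frac12$.

Using \eqref{eq-conc} with $p=\pm p_0$ gives $\E|\xi|^{p_0}\,\E|\xi|^{-p_0}\le C$, and hence $\E|\xi|^{p_0}\le2C$. For $\e\le1$ we have $\delta H(\e\theta)\le1$, so \eqref{eq-pruitt} yields
\[
\delta H(\e\theta)\le C\,\E[1\wedge\e^2\xi^2]\le C\e^{p_0}.
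\]
This is Assumption \ref{as-scal} with $\beta=p_0$.
\end{proof}

\end{document}
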